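\documentclass[amsmath,amssymb]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\En}{\mathcal{E}}
\begin{document}

\title{How Long Does Logarithmic Aging Last in the Electron Glass?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Slow relaxations and aging in electron glasses are usually explained by a
$1/\lambda$ distribution of rates, whose lower cutoff is put in by hand. We
derive the slow end of this distribution from the local mean-field equations,
keeping the long-range Coulomb interaction. For uniformly stable states, which
include the equilibrium state above an explicit temperature, we prove that the
logarithm of the relaxation function is
$-\min(V\xi^d\ln^dt,\theta\ln t)$ to leading order. Here $\xi$ is the
localization length in units of the site spacing, $V$ is the volume of the unit
ball, and $\theta=1,2,\infty$ for a gated film, a film and a bulk sample. We
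also obtain the late-time response to any number of periodic pulses, with a
relative error that vanishes as $\xi\to0$. The logarithmic aging law ends at
$\ln t\sim\xi^{-d/(d-1)}$, and the baseline of the periodic experiment
saturates. Weaker bounds, with the same timescale, hold for the equilibrium
state at every temperature.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many disordered systems relax logarithmically in time, and remember for how
long they were perturbed. Electron glasses show both properties clearly. In
their review, Amir, Oreg and Imry \cite{review} trace them to the rates
$\lambda$ of the linearized local mean-field equations \cite{meanfield}. If
$P(\lambda)\propto1/\lambda$, the response a time $t$ after a gate pulse of
length $t_w$ is proportional to $\ln(1+t_w/t)$ \cite{aging}. After $n$ periodic
pulses the baseline grows as $\frac12\ln n$ \cite{review}.

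Neither law can hold forever, since $1/\lambda$ is not normalizable. The review
leaves the origin of the longest timescale open. Ref.~\cite{huge} introduces a
sharp cutoff and fits it to experiment. Without interactions,
Ref.~\cite{distance} infers the cumulative distribution
$\exp[-\frac12V\xi^d\ln^d(2/\lambda)]$ from low-density moments, and cautions
that it may fail at very small $\lambda$. Ref.~\cite{elastic} finds that the
same model ends in a Debye spectrum, which means a $t^{-d/2}$ decay. With
interactions, the work known to us is numerical or heuristic. In particular,
Ref.~\cite{bhandari} observes that the rates are distributed almost like the
diagonal elements of the relaxation matrix, and fits a power law to the slow
ones.

The closest physical picture is the theory of $1/f$ noise of Shklovskii and
Kogan \cite{pores,shklovskii}, in which the slow objects are donors isolated in
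pores. The pore probability, a slowly drifting exponent, and the scale
$\ln t\sim\xi^{-3/2}$ in three dimensions all appear there as estimates, without
prefactors. The collective modes that compete with the pores are those of Maxwell
relaxation, which in a film has a rate linear in the wave vector
\cite{dyakonov}. A similar competition between traps and diffusion was proved
for random walks among independent conductances in Ref.~\cite{fontes}.

In this work we prove that these two kinds of modes exhaust the slow spectrum
of the interacting problem, and find where one takes over from the other. We
then compute the aging function itself. This needs much more than exponential
accuracy, because aging is a small difference between two values of the
relaxation function.

We begin with the model and the results. Next we identify the slow modes, and
use them to derive the aging law. We then turn to low temperatures, and close
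with the questions that remain.

\section{The local mean-field model}

\subsection{Statics and dynamics}

The sites $x_i$ form a Poisson process of unit density in a cube of side $L$.
We consider a bulk sample ($d=3$), a film ($d=2$), and a film with a parallel
gate.

The Coulomb potential is regularized by solving the Poisson equation on a mesh
of fixed spacing $a$. Let $z_i\in\mathbb Z^d\subset\mathbb Z^3$ label the mesh
cell containing $x_i$. We set $U_{ij}=G(z_i,z_j)$, where
$G=(4\pi e^2/a)(-\Delta)^{-1}$ and $\Delta$ is the Laplacian on $\mathbb Z^3$.
Thus $U_{ij}\simeq e^2/r_{ij}$ at large distance. For a gate, lying a fixed
number of mesh steps below the film, we subtract the image term. In all cases
$U$ is positive semidefinite, with constant diagonal $U_0$.

The bare energies $\epsilon_i$ are measured from the chemical potential. They
are independent and identically distributed, independent of the positions, and
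obey $|\epsilon_i|\le W$. The free energy is
\be
\mathcal F=\sum_i\epsilon_in_i+\sum_{i<j}U_{ij}\tilde n_i\tilde n_j
+T\sum_i[n_i\ln n_i+(1-n_i)\ln(1-n_i)],
\ee
with $\tilde n_i=n_i-\frac12$. At a stationary point
$n_i=1/(1+e^{E_i/T})$, where
$E_i=\epsilon_i+\sum_{j\ne i}U_{ij}\tilde n_j$. The Hessian is $T\beta$, with
\be
\beta=D+U/T,\qquad D_{ij}=\delta_{ij}\Big[\frac1{n_i(1-n_i)}-\frac{U_0}T\Big].
\ee
By a \emph{state} we mean a stationary point with $\beta>0$, selected by a rule
that uses only the $\epsilon_i$ and $z_i$. It is \emph{uniformly stable} if
$\beta\ge K^{-1}$, with $K$ independent of the sample and of $\xi$. For
$4T>U_0$ we have $\beta\ge4-U_0/T$ everywhere. There is then exactly one state,
and it is uniformly stable.

As in Ref.~\cite{review}, small deviations obey $d\,\delta n/dt=A\,\delta n$
with $A=-\Gamma\beta$, where
\be
\phi\cdot\Gamma\phi\equiv\En(\phi)=\sum_{i<j}\gamma_{ij}(\phi_i-\phi_j)^2,
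\qquad \gamma_{ij}=g(E_i,E_j)\,e^{-r_{ij}/\xi}.
\ee
The function $g$ is symmetric, continuous and positive, as for an Ohmic bath.
Time is measured in units of the attempt time, and $\xi\le1$.

By \emph{density} we mean an expected number per unit volume. Let $N(\lambda)$
be the density of eigenvalues of $-A$ not exceeding $\lambda$. The relaxation
function is
\be
S(t)=\int e^{-\lambda t}\,dN(\lambda)=L^{-d}\langle{\rm Tr}\,e^{At}\rangle .
\ee
We take $L\to\infty$ first, along any sequence for which $N$ converges, and
omit boundary corrections that vanish in this limit.

We keep the response rule of Ref.~\cite{review}: all modes have equal weight,
and $A$ is the same at both gate voltages. Consider $n$ pulses of length $t_w$,
separated by gaps of length $t_w$. A time $t$ after the last one, the response
is, up to a constant factor,
\be
\delta\sigma_n=\sum_{j=0}^{n-1}\big[S(t+2jt_w)-S(t+(2j+1)t_w)\big].
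\label{rule}
\ee

\subsection{Bounds used throughout}

Constants $c,C>0$ may change from line to line. They may depend on the fixed
parameters, including $\kappa$ and $\alpha_0$ below, but never on $\xi$, $t$ or
$L$. For a vector $p$ on the sites, $|p|$ is its Euclidean norm and
$Gp(z)=\sum_iG(z,z_i)p_i$ is its potential.

The Hartree energies are bounded at every temperature. Indeed, suppose that
$G\tilde n$ has a positive maximum (above the gate, if there is one). Some
maximizer has a neighbor with a lower value, so its cell has positive charge.
That cell contains a site with $\tilde n_i>0$, that is,
$0>E_i=\epsilon_i+G\tilde n(z_i)-U_0\tilde n_i$. The maximum is therefore at most
$W+U_0/2$. The minimum is bounded in the same way, and so $|E_i|\le2W+U_0$.

After enlarging $K$, a uniformly stable state thus satisfies
\be
\beta\ge K^{-1},\qquad |D_{ii}|\le K,\qquad
g,\ \beta_{ii},\ \beta_{ii}\,g\in[K^{-1},K].
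\label{K}
\ee
The energy $p\cdot Up$ is a constant times $\|\nabla Gp\|^2$, the sum of squared
differences over the edges of $\mathbb Z^3$. Since $U/T=\beta-D$, it follows that
\be
|p|^2+\|\nabla Gp\|^2\le C\,p\cdot\beta p .
\label{energy}
\ee
Define
\be
\|\phi\|_*^2=\phi\cdot\beta^{-1}\phi=\sup_p\frac{(p\cdot\phi)^2}{p\cdot\beta p}.
\ee
The rates solve $\Gamma\phi=\lambda\beta^{-1}\phi$. By the min-max principle,
the number of rates up to $\lambda$ is the largest dimension of a subspace on
which $\En(\phi)\le\lambda\|\phi\|_*^2$.

We need the discrete Poincar\'e and trace inequalities. If $\bar\Psi$ is the mean
of $\Psi$ over a cube $\mathcal B\subset\mathbb Z^3$ of side $R$, then
\be
\sum_{\mathcal B}(\Psi-\bar\Psi)^2\le CR^2\|\nabla\Psi\|^2_{\mathcal B},\qquad
\sum_{\mathcal B\cap\mathbb Z^d}(\Psi-\bar\Psi)^2
\le CR^{d-1}\|\nabla\Psi\|^2_{\mathcal B}.
\label{poincare}
\ee
Also, $|G(z,z')|\le C/(1+|z-z'|)$, and a function $h$ harmonic in a lattice ball
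of radius $R$ obeys $h(\text{center})^2\le CR^{-3}\sum h^2$ \cite{lawler}.

Finally, we use two properties of the Poisson process \cite{last}. A sum over
$k$-tuples of sites is averaged by integrating over $k$ added points, the other
sites remaining Poisson (the Mecke formula). The weight $e^{-\sum_jy(x_j)}$ has
mean $\exp[-\int(1-e^{-y})]$, and turns the process into a Poisson process of
intensity $e^{-y}$.

\section{When does logarithmic aging fail?}

Let $V$ be the volume of the $d$-dimensional unit ball, and put
\be
r=\xi\ln t,\qquad \alpha=dV\xi r^{d-1},\qquad
\theta=\begin{cases}1&\text{gated film,}\\2&\text{film,}\\
\infty&\text{bulk.}\end{cases}
\ee
The length $r$ is the distance that can be tunneled in time $t$. The sample
percolates when $r$ is of order one, and we are concerned with later times.
Note that $Vr^d=(\alpha/d)\ln t$.

\subsection{The relaxation function}

\noindent\textbf{Result 1.} \emph{For uniformly stable states, as
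$r\to\infty$, uniformly in $0<\xi\le1$,}
\be
-\ln S(t)=[1+o(1)]\min\{Vr^d,\ \theta\ln t\}.
\label{result1}
\ee

At fixed $\xi$, a gated film ends with the decay $t^{-1+o(1)}$ and an ungated
one with $t^{-2+o(1)}$. In the bulk, an interaction of any strength removes the
diffusive tail, and $-\ln S\simeq\frac{4\pi}3\xi^3\ln^3t$ persists to infinite
time. The coefficient of $r^d$ is that of the pore estimate \cite{shklovskii},
and twice that of Ref.~\cite{distance}.

\subsection{The single-pulse and periodic protocols}

\noindent\textbf{Result 2.} \emph{Fix $\alpha_0<d\theta$. For uniformly stable
states, as $\xi\to0$, uniformly over all times with $r\ge\ln^3(1/\xi)$ and
$\alpha\le\alpha_0$,}
\be
c\le S(t)\,e^{Vr^d}\le C,\qquad -\frac{d\ln S}{d\ln t}=[1+o(1)]\,\alpha .
\label{slope}
\ee
\emph{With $u=t/t_w$, and uniformly also in $t_w>0$ and $1\le n\le\infty$,}
\be
\delta\sigma_n=[1+o(1)]\,S(t)\,u^\alpha\sum_{j=0}^{n-1}
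\big[(u+2j)^{-\alpha}-(u+2j+1)^{-\alpha}\big].
\label{periodic}
\ee
\emph{If $W=0$ and $4T>U_0$, then
$S(t)=[1+o(1)]\exp\{-Vr^d-\alpha\ln[4e^{\gamma_E}g(0,0)]\}$, where $\gamma_E$ is
Euler's constant.}

For a single pulse this reads
\be
\delta\sigma_1\simeq S(t)\big[1-(1+t_w/t)^{-\alpha}\big].
\ee
The shape has no free parameter, and does not depend on the temperature, the
energy disorder or the interaction strength. At fixed $t/t_w$ it reduces to
$\alpha S\ln(1+t_w/t)$ precisely when $\alpha\to0$. Logarithmic aging therefore
ends at the time $t_1$ where $\alpha=1$:
\be
\ln t_1=(dV\xi^d)^{-1/(d-1)}.
\ee
What follows is a steepening power law, rather than the exponential decay that
a sharp cutoff would give. In films the collective modes take over at
$\alpha=2\theta$, that is, at $t=t_1^2$ with a gate and $t=t_1^4$ without one.
By Result 1, the restriction $\alpha_0<d\theta$ cannot be relaxed beyond this
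point.

For the periodic protocol, take $u$ fixed, $\alpha\to0$ and $n\to\infty$.
Comparing the sum with an integral gives
\be
\delta\sigma_n\simeq\tfrac12S(t)\,(1-n^{-\alpha}).
\ee
This is the $\frac12\ln n$ baseline of Ref.~\cite{review} as long as
$\ln n\ll1/\alpha$, and it saturates afterwards. For general $\alpha$, the
saturated sum in Eq.~(\ref{periodic}) equals
$2^{-\alpha}[\zeta(\alpha,\frac u2)-\zeta(\alpha,\frac{u+1}2)]$, with $\zeta$ the
Hurwitz function.

\subsection{Arbitrary temperature}

\noindent\textbf{Result 3.} \emph{Let the $\epsilon_i$ have a bounded
probability density, and let the state be the global minimum of $\mathcal F$ at
any $T>0$. Fix $0<\mu\le\frac12$. As $r\to\infty$, uniformly in $\xi\le1$,}
\be
[1-o(1)]\min\{(1-\mu)^dVr^d,\ \mu\ln t\}\le-\ln S(t)
\le[1+o(1)]\min\{Vr^d,\ \theta\ln t\}.
\label{result3}
\ee

No stability assumption is made here. Since $\mu$ is arbitrary,
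$-\ln S=[1+o(1)]Vr^d$ whenever $\alpha\to0$. When $\alpha$ is of order one, $S$
lies between two negative powers of $t$. The scale of $\ln t_1$ is thus the same
at every temperature.

\section{Which modes are slow?}
\label{modes}

In this section we prove Result 1, using only the bounds (\ref{K}). We fix $t$
and a number $0<\kappa\le1/20$, and take $r$ large. Since $t\ge e^r$, any power
of $r$ is negligible compared with any power of $t$.

\subsection{The network and its pores}

Let $b$ be the smallest multiple of $a$ with $b\ge\kappa r$. Divide space into
\emph{cubes} $Q$ of side $\ell=(m+1)b$, and these into \emph{boxes} of side $b$,
all aligned with the mesh. Write $jQ$ for the concentric cube of side $j\ell$.
A cube is \emph{good} if $5Q$ lies in the sample and

1. at most $m$ boxes of $3Q$ are empty;

2. $Q$ has at least half its expected number of occupied mesh cells;

3. $jQ$ contains at most $2(j\ell)^d$ sites, for every integer $j\ge1$.

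\noindent The first condition fails with probability at most
$2^{(3m+3)^d}e^{-mb^d}$. By Chernoff bounds, the others fail with probability at
most $Ce^{-c\ell^d}$, with $c$ depending only on $a$. We fix $m=m(\kappa)$ so
large that $\ell\ge4r$ and an interior cube is bad with probability at most
$e^{-6Vr^d}$. Thus $\ell$ is of order $r$.

Join two sites if their distance is at most
\be
\rho=r-12\,\xi\ln r,\qquad\text{so that}\qquad e^{\rho/\xi}=t/r^{12}.
\ee
The connected components are \emph{clusters}. A cluster is \emph{bounded} if its
diameter is at most $6\ell$. Each good cube has a site $o(Q)$ with two
properties.

(a) If the good cubes $Q$ and $Q'$ touch, a chain of steps of length at most
$3b$ joins $o(Q)$ to $o(Q')$ inside $5Q$.

(b) A site of $Q$ either lies in a bounded cluster, or is joined to $o(Q)$
inside $5Q$ by steps of length at most $\rho$.

To see this, slice $3Q$ into layers one box thick, normal to a coordinate axis.
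Call a layer free if it has no empty box. Any $m+1$ consecutive layers include a
free one, so each third of $3Q$ contains a free layer, for each axis. Free
layers normal to different axes intersect. All sites in free layers are
therefore connected by steps of length at most $3b$. Let $o(Q)$ be such a site
in $Q$. A free layer of $3Q$ and a perpendicular free layer of $3Q'$ meet inside
$Q'$, which proves (a).

The outer free layers form a closed wall around $Q$. A cluster that stays inside
the wall is bounded. Otherwise, a chain from the given site reaches the wall.
The first bond to do so has an end within $\rho/2$ of a nonempty wall box, hence
within $\rho/2+2b\le\rho$ of a site in that box. This proves (b).

Call a site \emph{spoilt} if its cube is bad or touches a bad cube. A
\emph{trap} is a cluster of diameter at most $1$ that has at most $\sqrt r$
sites, has no spoilt site, and is more than $3r$ away from every other cluster of
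diameter at most $1$. A site is \emph{exceptional} if it is spoilt, or lies in a
bounded cluster that is not a trap. We claim the following bounds on densities:
\begin{align}
\text{traps:}&\quad Ce^{-V\rho^d},\label{d1}\\
\text{exceptional sites:}&\quad r^Ce^{-V\rho^d-c\sqrt r},\label{d2}\\
\text{one-site clusters that are not traps:}&\quad e^{-(V+c)r^d}.\label{d3}
\end{align}
They express the compression of finite clusters, known from dense continuum
percolation \cite{penrose}. We give a direct proof.

A site in a cluster of diameter at most $1$ has no neighbor at distances between
$1$ and $\rho$. This gives (\ref{d1}). Requiring more than $\sqrt r$ sites in the
cluster costs an independent Poisson factor, at most $e^{-\sqrt r}$. Two such
clusters within distance $3r$ require an empty volume of at least
$\frac32V\rho^d-2V$, so they have density at most $Cr^de^{-3V\rho^d/2}$. By the
Cauchy--Schwarz inequality, sites within two cubes of a bad cube have density at
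most $Ce^{-3Vr^d}$. The last two estimates give (\ref{d3}).

It remains to treat a cluster of diameter $h\in(1,6\ell]$, attained by sites $x$
and $x'$. A site within $\rho$ of $x$ belongs to the cluster, so it must be
within $h$ of $x'$, and vice versa. The two half-balls of radius $\rho$ at $x$
and $x'$ that face away from each other are therefore empty. So is the region
with transverse distance between $\rho/4$ and $\rho/2$ from the line $xx'$, and
longitudinal coordinate between $0$ and $\min(h,\rho^2/32h)$, measured from $x$
towards $x'$. Its volume is at least $c\rho^{d-1}$. By the Mecke formula, these
clusters have density at most $Cr^de^{-V\rho^d-c\rho^{d-1}}$. A bounded cluster
that meets a good cube has at most $Cr^d$ sites, and (\ref{d2}) follows.

\subsection{A trap is not screened}

For a trap $X$, let $\beta_X$ and $\phi_X$ denote the restrictions to $X$. We
show that for every $\phi$ supported on traps,
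\be
\|\phi\|_*^2=[1+O(r^{-1/4})]\,\Sigma,\qquad
\Sigma=\sum_X\phi_X\cdot\beta_X^{-1}\phi_X .
\label{screen}
\ee
The estimate holds for all traps at once, in spite of the long range of $U$.
The idea is to neutralize each trap by a diffuse charge nearby.

Put $q_X=\beta_X^{-1}\phi_X$, with total charge $\bar q_X$. Then
$\sum_X|q_X|^2\le K\Sigma$. Let $Q$ be a cube meeting $X$. It meets a bounded
number of traps, so by condition 2 it has at least $cr^d$ occupied cells free of
traps. Spread a unit charge $s_X$ evenly over one site from each of these cells,
so that $|s_X|^2\le Cr^{-d}$. The vector $q=\sum_X(q_X-\bar q_Xs_X)$ obeys
$q\cdot\phi=\Sigma$.

For any $p$, let $\Psi=Gp/T$, and let $\Psi_X=G(p-p_X)/T$ be the potential of the
charges outside $X$. Let $\mathcal B_X$ be the lattice cube of side $3\ell/a$
concentric with $Q$, and $\bar\Psi_X$ the mean of $\Psi$ over it. For $i\in X$
we have $(\beta p)_i=(\beta_Xp_X)_i+\Psi_X(z_i)$. Hence
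\be
q\cdot\beta p-\phi\cdot p=\sum_X\Big\{\sum_{i\in X}q_{X,i}
[\Psi_X(z_i)-\bar\Psi_X]-\bar q_X\,s_X\cdot(\Psi-\bar\Psi_X)
-\bar q_X\,s_X\cdot Dp\Big\}.
\label{identity}
\ee
The function $\Psi_X$ is harmonic within $\rho/2a$ of $z_i$. The interior
estimate, Eq.~(\ref{poincare}) and $\sum_{\mathcal B_X}G^2\le Cr$ give
\be
|\Psi_X(z_i)-\bar\Psi_X|^2\le Cr^{-3}\sum_{\mathcal B_X}(\Psi_X-\bar\Psi_X)^2
\le Cr^{-1}\|\nabla\Psi\|^2_{\mathcal B_X}+Cr^{-3/2}|p_X|^2 .
\ee
Similarly,
$|s_X\cdot(\Psi-\bar\Psi_X)|^2\le Cr^{-1}\|\nabla\Psi\|^2_{\mathcal B_X}$ and
$|s_X\cdot Dp|^2\le Cr^{-d}\sum_{i\in Q}p_i^2$. Moreover,
$\sum_i|q_{X,i}|\le r^{1/4}|q_X|$, and the cubes $\mathcal B_X$ have bounded
overlap. By Eq.~(\ref{energy}), the right side of Eq.~(\ref{identity}) is then
at most $Cr^{-1/4}(\Sigma\,p\cdot\beta p)^{1/2}$ in absolute value. The choice
$p=\beta^{-1}\phi$ gives
$\big|\Sigma-\|\phi\|_*^2\big|\le Cr^{-1/4}\Sigma^{1/2}\|\phi\|_*$, which
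implies Eq.~(\ref{screen}).

\subsection{Counting the modes}

Give each trap a conductance, a capacitance and a rate:
\be
\Gamma_X=\sum_{i\in X,\,j\notin X}\gamma_{ij},\qquad
\mathcal C_X=1_X\cdot\beta_X^{-1}1_X\in[K^{-1},K|X|],\qquad
\omega_X=\Gamma_X/\mathcal C_X .
\ee
Let $\hat N(\lambda)$ be the density of traps with $\omega_X\le\lambda$. We
prove that, with $\eta=Cr^{-1/4}$ and $\lambda'=(1+\eta)\lambda+t^{-3/2}$,
\be
\hat N(\lambda)\le N(\lambda')\quad(\lambda>0),\qquad
N(\lambda)\le\hat N(\lambda')+\delta\quad(0<\lambda\le r^4/t),
\label{count}
\ee
where
\be
\delta=r^Ce^{-V\rho^d-c\sqrt r}+Ct^{-\theta(1-5\kappa)} .
\ee
The last term is absent in the bulk.

By condition 3, bonds longer than $2r$ contribute at most $r^Ct^{-2}$ to
$\Gamma_X$. These include all bonds to other traps. If $\phi$ is constant on each
trap with $\omega_X\le\lambda$ and vanishes elsewhere, then
$\En(\phi)\le(\lambda+r^Ct^{-2})\Sigma$. With Eq.~(\ref{screen}), this gives the
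first inequality.

For the second, take any $\phi$. Put $F(Q)=\phi_{o(Q)}$ on good cubes and $F=0$
on all others. Let $\psi_i$ be the value of $F$ on the cube containing $x_i$.
Call a trap slow if $\omega_X\le\lambda'$, and fast otherwise. We impose the
following linear constraints.

1. $\phi_i=0$ on spoilt sites, and $\phi_i=\psi_i$ on the other exceptional
sites.

2. $\phi_i=\psi_i$ at one site of each slow trap.

3. In a film, $F$ sums to zero on each block of a partition into $M\times M$
cubes, with $M=\lceil t^{\theta(1-5\kappa)/2}\rceil$.

\noindent Their density is at most $\hat N(\lambda')+\delta$. It suffices to
show that $\En(\phi)>\lambda\|\phi\|_*^2$ for every nonzero $\phi$ satisfying
them.

For a fast trap, let $\sum'$ run over the bonds with $i\in X$, $j\notin X$ and
$r_{ij}\le2r$. Define
\be
\Gamma'_X={\sum}'\gamma_{ij},\qquad
\tau_X=\frac1{\Gamma_X'}{\sum}'\gamma_{ij}(\phi_i-\phi_j).
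\ee
Then $\Gamma_X'\ge(1+\eta)\lambda\,\mathcal C_X$. Put $\tau_X=0$ on slow traps,
and write
\be
\phi=\tau+v+\psi,\qquad \tau=\sum_X\tau_X1_X .
\ee
We bound the three parts in turn.

\emph{The traps.} No bond in $\sum'$ belongs to two traps. The Cauchy--Schwarz
inequality gives $\sum_X\Gamma'_X\tau_X^2\le\En(\phi)$, and so by
Eq.~(\ref{screen})
\be
\lambda\|\tau\|_*^2\le\frac{1+O(r^{-1/4})}{1+\eta}\,\En(\phi).
\label{tau}
\ee

\emph{The remainder.} Let $\En_Q$ be the part of $\En(\phi)$ from bonds inside
$7Q$. For good $Q$, a self-avoiding chain in $7Q$ has at most $Cr^d$ steps. If
each step has length at most $l$, the squared difference of $\phi$ between the
ends is at most $Cr^de^{l/\xi}\En_Q$.

We have $v=0$ on exceptional sites. Any other site outside the traps is covered
by property (b). For a site $k$ in a fast trap, $v_k$ is a weighted average of
$(\phi_k-\phi_i)+v_j+(\psi_j-\psi_k)$, where $j$ is outside the traps, in the
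same or a touching good cube. In a slow trap,
$v_k=(\phi_k-\phi_i)+(\psi_i-\psi_k)$, where $i$ is the constrained site.
Properties (a) and (b) therefore give $v_k^2\le Cr^de^{\rho/\xi}\En_Q$ for every
site $k$ of a good cube $Q$. Summing over the sites,
\be
\lambda\|v\|_*^2\le K\lambda|v|^2\le
C\,\frac{r^4}t\,r^{2d}\,\frac t{r^{12}}\,\En(\phi)\le Cr^{-2}\En(\phi).
\label{rem}
\ee

\emph{The collective part.} Let $\|F\|$ and $\|\nabla F\|$ refer to the lattice
of cubes. Since $F$ vanishes on and next to bad cubes, property (a) and
$3b\le4\kappa r$ give $\|\nabla F\|^2\le Cr^dt^{4\kappa}\En(\phi)$. In a film,
constraint 3 and the Poincar\'e inequality on blocks give
$\|F\|^2\le CM^2\|\nabla F\|^2$.

Without a gate, let $\tilde F$ be any finitely supported function on
$\mathbb Z^3$ with $\tilde F(z_i)=\psi_i$. Summation by parts shows that
$p\cdot\psi$ is a constant times the scalar product of $\nabla Gp$ and
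$\nabla\tilde F$. Hence $\|\psi\|_*^2\le C\|\nabla\tilde F\|^2$, by
Eq.~(\ref{energy}). In the bulk we take $\tilde F=F$ on each cube. In a film we
multiply this by a factor falling linearly from one to zero at height $\pm M$.
With a gate we simply use $\|\psi\|_*^2\le K|\psi|^2\le Cr^2\|F\|^2$. The three
cases give
\be
\|\psi\|_*^2\le Cr^2\|\nabla F\|^2\times
\begin{cases}1&\text{bulk,}\\M&\text{film,}\\M^2&\text{gated film.}\end{cases}
\ee
The last factor is at most $Ct^{1-5\kappa}$ in each case. Therefore
\be
\lambda\|\psi\|_*^2\le r^Ct^{-\kappa}\En(\phi).
\label{psi}
\ee

We now choose the constant in $\eta$ large enough. The triangle inequality and
Eqs.~(\ref{tau}), (\ref{rem}) and (\ref{psi}) give
$\lambda\|\phi\|_*^2\le(1-cr^{-1/4})\En(\phi)$. This proves Eq.~(\ref{count}).

Let $\hat S$ be the Laplace transform of $d\hat N$. For $t/4\le t'\le4t$,
integrating Eq.~(\ref{count}) against $t'e^{-\lambda t'}d\lambda$ yields
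\be
e^{-4/\sqrt t}\,\hat S\big((1+\eta)t'\big)\le S(t')\le
e^{4/\sqrt t}\,\hat S\big(t'/(1+\eta)\big)+C\delta .
\label{sandwich}
\ee
The range $\lambda>r^4/t$ contributes at most $e^{-r^4/4}$, which we absorbed in
$\delta$.

\subsection{Isolated sites}

For every site define $\omega_i=\beta_{ii}\sum_j\gamma_{ij}$. This is $\omega_X$
when $X=\{i\}$ is a trap. Let
$Z(t)=L^{-d}\langle\sum_ie^{-\omega_it}\rangle$. A site with a neighbor within
$\rho$ has $\omega_it\ge cr^{12}$. Together with (\ref{d3}), this shows that for
$t/8\le t'\le8t$,
\be
\hat S(t')=Z(t')+S_2(t')+O(e^{-(V+c)r^d}),
\label{split}
\ee
where $S_2\ge0$ is the contribution of traps with two or more sites.

Since $\omega_i$ is within a factor $K$ of $\sum_je^{-r_{ij}/\xi}$, we have
\be
e^{-J(Kt)}\le Z(t)\le e^{-J(t/K)},\qquad
J(t)=\int\big[1-\exp(-te^{-|x|/\xi})\big]dx .
\label{ZJ}
\ee
The function $e^{-J}$ is the familiar survival probability for hopping out of a
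random site \cite{scher}. If $Y$ is an exponential random variable of unit mean,
then $J(t)=V\langle[\xi\ln(t/Y)]_+^d\rangle$. Expanding, for $\ln s$ bounded,
\be
J(st)=Vr^d+\alpha(\ln s+\gamma_E)+O(\alpha\xi/r),\qquad
stJ'(st)=\alpha[1+O(\xi/r)].
\label{J}
\ee
Now $\alpha=O(r^{d-1})$ and $\rho/r\to1$. Eqs.~(\ref{d1}) and
(\ref{sandwich})--(\ref{J}) thus give
\be
e^{-[V+o(1)]r^d}\le S(t)\le e^{-[V-o(1)]r^d}+Ct^{-\theta(1-5\kappa)} .
\label{almost}
\ee
This proves Result 1 in the bulk.

\subsection{Collective modes in films}

Since $\kappa$ is arbitrary, it remains to show that $S(t)\ge ct^{-\theta}$ in a
film. Divide the film into mesh-aligned squares $B$ of large side $R$, and put
$\chi_B(x)={\rm dist}(x,B^c)/R$. As $\chi_B$ has Lipschitz constant $1/R$ and
$\xi\le1$, we have $\langle\En(\chi_B)\rangle\le C$.

Spread a charge $+1$ evenly over the part of $B$ where $\chi_B\ge\frac14$, and a
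charge $-1$ over the part where $\chi_B\le\frac18$. Use one site in each occupied
cell contained in these parts, and call the result $q_B$. Then
$q_B\cdot\chi_B\ge\frac18$. With probability at least $\frac12$, both
$\En(\chi_B)\le C$ and $|q_B|^2\le CR^{-2}$ hold. We keep only these squares.

Take $\phi=\sum_Bw_B\chi_B$ and $q=\sum_Bw_Bq_B$. A bond involves at most two
squares, so $\En(\phi)\le C|w|^2$. Also $q\cdot\phi\ge|w|^2/8$. With a gate, $G$
is summable over the plane, and $q\cdot\beta q\le C|q|^2\le CR^{-2}|w|^2$.
Without a gate, we use the neutrality of $q_B$ and apply Eq.~(\ref{poincare}) on
the disjoint lattice cubes standing on the squares. This gives
$q\cdot Uq\le CR^{-1/2}|w|\,\|\nabla Gq\|$, hence
$q\cdot\beta q\le CR^{-1}|w|^2$.

In both cases $\|\phi\|_*^2\ge cR^{2/\theta}|w|^2$, so
$N(CR^{-2/\theta})\ge cR^{-2}$. Therefore
$S(t)\ge e^{-1}N(1/t)\ge ct^{-\theta}$. With Eq.~(\ref{almost}), this completes
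the proof of Result 1.

\section{Why a power law?}

We now work under the hypotheses of Result 2. Eqs.~(\ref{ZJ}) and (\ref{J}) show
that $Z(t')$ is of order $e^{-Vr^d}$ for $t/8\le t'\le8t$. In films we fix
$\kappa$ so that $\theta(1-5\kappa)>\alpha_0/d$. We have $\alpha\ge\xi$,
$\sqrt r\ge\ln^{3/2}(1/\xi)$ and $V\rho^d\ge Vr^d-12\alpha\ln r$. It follows that
$\delta$ and the error in Eq.~(\ref{split}) are $o(\alpha)e^{-Vr^d}$, and that
$t^{-1/2}=o(\alpha)$. It remains to find the slopes of $Z$ and $S_2$.

\subsection{Moving the wall of a pore}

We claim that
\be
-tZ'(t)/Z(t)=[1+o(1)]\,\alpha .
\label{Zslope}
\ee
The difficulty is that the Hartree energies depend on the pore in an unknown
way. However, they do not change when a site moves inside its mesh cell. We
exploit this by integrating by parts.

Add a site $x_0$, uniformly distributed in the sample. By the Mecke formula,
$Z=\langle e^{-\omega_0t}\rangle$. Write $\omega_0t=\sum_jf_j$, with
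$f_j=t\beta_{00}\gamma_{0j}$. Let $\nu$ denote the normalized average with weight
$e^{-\omega_0t}$, so that $-tZ'/Z=\nu(\sum_jf_j)$.

Put $y(x)=(t/K)e^{-|x-x_0|/\xi}$, so that $y(x_j)\le f_j\le K^2y(x_j)$. Let
$\nu_0$ be the normalized average with weight $e^{-\sum_jy(x_j)}$. Under $\nu_0$,
the point $x_0$ is uniform and the other sites are Poisson with intensity
$e^{-y}$. By Eqs.~(\ref{ZJ}) and (\ref{J}), the density of $\nu$ relative to
$\nu_0$ is at most $e^{J(Kt)-J(t/K)}\le C$.

Let $\chi(x)\in[0,1]$ be a product of two factors. The first has the period of
the mesh, vanishes on cell faces, and equals one at distance more than $r^{-1/4}$
from them. The second equals one for $\big||x-x_0|-r\big|\le1$ and vanishes for
$\big||x-x_0|-r\big|\ge2$. We can arrange that $|\nabla\chi|\le Cr^{1/4}$. Define
the vector field $\mathbf v=\chi\,(x-x_0)/|x-x_0|$.

Given the cells and bare energies of all sites, the positions are independent
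and uniform in their cells. The integral of
$\nabla_j\cdot[\mathbf v(x_j)e^{-\omega_0t}]$ over the cell of $x_j$ vanishes.
Summing over $j$ gives the exact identity
\be
\nu\Big(\sum_j\chi(x_j)f_j\Big)=\nu(\mathcal D),\qquad
\mathcal D=-\xi\sum_j\nabla\cdot\mathbf v(x_j).
\label{parts}
\ee

By Eq.~(\ref{J}), $\int ye^{-y}dx=[1+o(1)]\alpha$. All but $o(\alpha)$ of this
comes from $\big||x-x_0|-r\big|\le1$, because $\xi\to0$. Averaging over $x_0$
turns $1$ minus the periodic factor into $O(r^{-1/4})$. Thus
$I=\int(1-\chi)ye^{-y}dx$ has mean $o(\alpha)$, and
\be
\nu\Big(\sum_j[1-\chi(x_j)]f_j\Big)\le CK^2\langle I\rangle=o(\alpha).
\label{lost}
\ee
Under $\nu_0$ and given $x_0$, the mean of $\mathcal D$ is
\be
-\xi\int e^{-y}\,\nabla\cdot\mathbf v\,dx=\int\chi\,ye^{-y}dx
=[1+o(1)]\alpha-I .
\ee
Its variance is at most
$\xi^2\int(\nabla\cdot\mathbf v)^2\le C\xi^2r^{d-1/2}=o(\alpha^2)$. Hence
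$\nu|\mathcal D-\alpha|\le C\nu_0|\mathcal D-\alpha|=o(\alpha)$. Together with
Eqs.~(\ref{parts}) and (\ref{lost}), this proves Eq.~(\ref{Zslope}).

\subsection{Traps with several sites}

Consider a trap $X=\{x_1,\dots,x_k\}$, with $2\le k\le\sqrt r$. Put
$t_k=t/(8K^2k)$ and $y(x)=t_ke^{-{\rm dist}(x,X)/\xi}$, and let
$\Omega=\sum_{j\notin X}y(x_j)$. The bounds on $g$ and $\mathcal C_X$ give
\be
\Omega\le\omega_Xt'\le Ck^2\Omega\qquad(t/8\le t'\le8t).
\ee
We apply the Mecke formula, dropping all conditions on $X$ except those on its
size and diameter. The other sites then form a free Poisson process.

The exponent $-\ln\langle e^{-\Omega}\rangle$ is the mean volume of the union of
the balls of radius $\xi\ln(t_k/Y)$ around the $x_i$. The first ball contributes
$J(t_k)\ge Vr^d-\alpha\ln(8K^2k)$, by Jensen's inequality. With probability at
least $\frac12$ the radius exceeds $r/2$, and the second ball then adds at least
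$c|x_2-x_1|r^{d-1}$. Furthermore, $\int ye^{-y}dx\le kt_kJ'(t_k)\le Ck\alpha$.
Therefore
\be
\langle e^{-\Omega}\rangle\le Ck^{\alpha_0}e^{-Vr^d-c|x_2-x_1|r^{d-1}},\qquad
\langle\Omega e^{-\Omega}\rangle\le Ck\alpha\,\langle e^{-\Omega}\rangle .
\ee
The integral over $x_2$ gives $Cr^{-d(d-1)}$, and each further point gives at most
$V$. The sum over $k$ converges because of its weight $1/k!$. We obtain
\be
S_2(t')\le Cr^{-2}e^{-Vr^d},\qquad -t'S_2'(t')\le Cr^{-2}\alpha\,e^{-Vr^d}.
\label{S2}
\ee

\subsection{From the slope to the aging function}

By Eqs.~(\ref{Zslope}) and (\ref{S2}), the function $Z+S_2$ has logarithmic slope
$-[1+o(1)]\alpha$ on $[t/8,8t]$. The factors $1+\eta$ in Eq.~(\ref{sandwich})
change it only by a relative amount $O(\eta\alpha)$. Consequently
\be
S=[1+o(\alpha)](Z+S_2)\qquad\text{on }[t/4,4t].
\ee
This gives the first part of Eq.~(\ref{slope}). For $W=0$ and $4T>U_0$ the state
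is $n_i=\frac12$, so that $Z(t)=e^{-J(4g(0,0)t)}$. The stated amplitude then
follows from Eq.~(\ref{J}).

We also find that $\alpha^{-1}\ln[S(st)/S(t)]\to-\ln s$ for $\frac14\le s\le4$.
The left side is convex in $s$, since $S$ is a Laplace transform of a positive
measure. Its derivative at $s=1$ therefore converges as well. This is the second
part of Eq.~(\ref{slope}).

Finally, Eq.~(\ref{rule}) is the integral of $-S'(t')$ over the set
$P=\bigcup_{j<n}[t+2jt_w,\,t+(2j+1)t_w]$. Fix a large $\Lambda$, and let
$t_*=te^{\Lambda/\alpha}$. Because $\alpha\ln t=dVr^d\to\infty$, the exponent
$\alpha$ changes only by a factor $1+o(1)$ between $t$ and $t_*$. Applying
Eq.~(\ref{slope}) with a slightly larger $\alpha_0$ and integrating, we get
\be
-S'(t')/S(t)=[1+o(1)]\,\alpha\,t^\alpha\,t'^{-1-\alpha}\qquad(t\le t'\le t_*).
\label{pareto}
\ee
If $P\subset[t,t_*]$, this is Eq.~(\ref{periodic}). Otherwise, note that
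$\alpha t^\alpha t'^{-1-\alpha}$ is decreasing and $P$ starts with a pulse, so
its integral over $P$ is at least $\frac12(1-e^{-\Lambda})$. Both this function
and $-S'/S(t)$ have weight at most $e^{-\Lambda}+o(1)$ beyond $t_*$. Since
$\Lambda$ is arbitrary, Eq.~(\ref{periodic}) holds in this case too, and Result 2
is proved.

\section{What survives at low temperature?}

At low temperature $\beta$ may have very small eigenvalues. For the global
minimum we can bound their number by averaging over one bare energy at a time,
in the spirit of Wegner's estimate \cite{wegner}.

Fix the positions. The minimum of $\mathcal F$ is concave in the $\epsilon_i$. It
is therefore differentiable almost everywhere, and there the minimizer is unique
and equal to its gradient. By Sard's theorem, for almost all bare energies no
stationary point has a singular Hessian. The implicit function theorem then gives
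\be
\partial n_i/\partial\epsilon_i=-(\beta^{-1})_{ii}/T .
\ee
By concavity $n_i$ is nonincreasing in $\epsilon_i$, and it lies in $[0,1]$.
Hence $\int(\beta^{-1})_{ii}\,d\epsilon_i\le T$. The $\epsilon_i$ have a bounded
probability density, so $L^{-d}\langle{\rm Tr}\,\beta^{-1}\rangle\le C$. The
eigenvalues of $\beta$ below $y$ thus have density at most $Cy$.

Let $S_0$ be the relaxation function with the same $\Gamma$ and with
$\beta_0=1+U/T$ in place of $\beta$. This pair satisfies (\ref{K}), so
section~\ref{modes} shows that $S_0$ obeys Eq.~(\ref{result1}).

The rates are the eigenvalues of $\Gamma^{1/2}\beta\,\Gamma^{1/2}$, and increase
with $\beta$. The Hartree energies are bounded at any temperature, so
$\beta\le C\beta_0$ and $S(t)\ge S_0(Ct)$. This is the right inequality in
Eq.~(\ref{result3}).

For the left one, raise all eigenvalues of $\beta$ below $y=t^{-\mu}$ to $y$, and
call the result $\beta'$. Then $\beta'\ge y$ and $U/T\le\beta'+C$, which together
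give $\beta'\ge cy\beta_0$. The rank of $\beta'-\beta$ has density at most $Cy$.
By interlacing,
\be
S(t)\le Ct^{-\mu}+S_0(ct^{1-\mu}).
\ee
We insert Eq.~(\ref{result1}) and use $\theta(1-\mu)\ge\mu$. This proves
Result 3.

\section{Prospects}

We have replaced the cutoff of the $1/\lambda$ law by a calculation. It shows how
logarithmic aging ends, and that the final decay depends on the electrostatics
of the sample. Eq.~(\ref{periodic}) suggests a test: the same exponent $\alpha$
should describe both the single-pulse curve and the bending of the periodic
baseline. The signal is of order $\alpha e^{-Vr^d}$, however, and is small at the
times considered here.

Several questions remain. The precise aging function was proved only for
uniformly stable states. Below $T=U_0/4$ uniform stability is an assumption, and
it may well fail because of rare, nearly marginal modes. Without it we have only
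the bounds of Result 3. We also kept $T$ fixed, so the pores are holes in space
alone. In the variable-range regime they should extend in energy as well
\cite{shklovskii}.

Lastly, we have worked within linearized mean-field theory, with a regularized
Coulomb potential, and have adopted the equal-weight rule for the conductance.
Transitions between metastable states and many-electron tunneling lie outside
this framework. If an experiment finds logarithmic aging well beyond $t_1$, these
are the natural places to look for its cause.

\end{document}
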